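\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\n}{\mathbf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title{Nonuniqueness and loss of quasiconcavity for anisotropic Lane--Emden equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the Laplacian, the positive solution of the subcritical Lane--Emden problem in a convex domain is conjectured to be unique and quasiconcave, and this has recently been proved in the plane. We show that both statements are false for the Finsler Laplacian in every sufficiently large dimension. There can be arbitrarily many least energy solutions, together with a positive solution having a nonconvex superlevel set. The norm and the domain are smooth, uniformly convex and even in each coordinate. The same conclusions hold for anisotropic operators of any homogeneity.
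\end{abstract}

\section{Introduction and main results}

This paper concerns the number and the shape of the solutions of
\begin{equation}\label{LE}
\left\{
\begin{array}{rl}
u>0,\quad \Delta_Hu+u^p=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$},
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded convex domain, $p>1$ is subcritical and
$$
\Delta_Hu=\dv\big(H(Du)\,DH(Du)\big)
$$
is the Finsler Laplacian of a norm $H$. We call $H$ \emph{regular} if $H^2$ is $C^\infty$ and has positive definite Hessian away from the origin. In this case $\Delta_H$ is uniformly elliptic. Solutions are meant in the weak sense. A \emph{least energy solution} is one that minimizes $\|H(Du)\|_2/\|u\|_{p+1}$ in $H^1_0(\Omega)\setminus\{0\}$. A function is \emph{quasiconcave} if all its superlevel sets are convex.

\smallskip
When $H$ is the Euclidean norm, two classical questions are attached to \eqref{LE}. The first is the conjecture of Dancer \cite{D}, see also Kawohl \cite{K}, that convexity of $\Omega$ forces uniqueness. The second, which Lions \cite{Li} raised for general nonlinearities, asks whether all positive solutions are quasiconcave. Uniqueness holds in balls \cite{GNN} and in symmetric planar domains \cite{D,DGP}. Least energy solutions are unique in convex planar domains \cite{Lin,BF}. In every dimension there is at least one solution with $u^{(1-p)/2}$ convex \cite{LV,GMS}. Very recently Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} proved Dancer's conjecture for $N=2$, and quasiconcavity follows. For $\Delta u+u\log u^2=0$, which arises as $p\to1$, Ji, Shuai and Yang \cite{JSY} obtained uniqueness and log-concavity in smooth convex domains of any dimension. Solutions that are not quasiconcave were found by Hamel, Nadirashvili and Sire \cite{HNS} and by Zhang \cite{Z}, but their nonlinearities are not pure powers.

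For $p\le1$ the Euclidean structure plays no role: uniqueness (up to multiples if $p=1$) and concavity properties hold for every regular norm, see \cite{BFK,MRS}. In the superlinear case, He and Ke \cite{HK} extended to $\Delta_H$ the uniqueness theorem of Brasco and Lindgren \cite{BL} for exponents near the homogeneous one. To our knowledge it was not known whether a convex domain can carry two solutions of \eqref{LE}, or one that is not quasiconcave, for some norm. We answer both questions.

\begin{theorem}\label{main}
Let $k$ be a positive integer and let $\varepsilon\in(0,1)$. For every sufficiently large $N$ there exist a regular norm $H$, a bounded convex domain $\Omega\subset\R^N$ with $C^\infty$ boundary of positive curvature, both invariant under the sign change of each coordinate, and an exponent $p\in(1,1+\frac\varepsilon N)$, such that:
\begin{itemize}
\item[(1)] problem \eqref{LE} has at least $2k$ distinct least energy solutions;
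\item[(2)] problem \eqref{LE} has a solution which is not quasiconcave.
\end{itemize}
\end{theorem}

\noindent
Let us comment on this statement.

\smallskip\noindent
The failure cannot be attributed to corners, to degenerate ellipticity or to a lack of symmetry. The domain has the mirror symmetries assumed in the planar results of \cite{D,DGP}, and the exponent is far below $\frac{N+2}{N-2}=1+\frac4{N-2}$. Since $\varepsilon$ is arbitrary, no range of the form $p<1+c/N$ gives uniqueness for all norms and all convex domains.\\
The theorem does not decide the Euclidean conjecture for $N\ge3$, and we do not estimate the first dimension in which the examples occur. It does show that a proof of that conjecture in all dimensions has to use a property of the Euclidean norm that other regular norms lack, even for least energy solutions.

\medskip
We now describe the construction. If $p-1$ is of order $1/N$, the Sobolev quotient of a product function is governed by a gradient term and by the entropy of its factors. This leads to an $L^1$ logarithmic Sobolev functional on a double cone $\Gamma\subset\R^3$. We add to it a convex potential which is largest at the two tips. With a suitable weight on the entropy, the uniform density is still optimal. The persistence of a Wulff shape with corners under a potential is reminiscent of the rigidity found by Figalli and Maggi \cite{FM}.

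We then penalize the tips of the Wulff shape by a parameter $t\ge0$. The minimal value is not a convex function of $t$. After adding a linear term in $t$ we get two optimal phases, and a linear statistic separates them.

In high dimension $t$ is realized as the Lagrange multiplier of a single convex constraint in the definition of the norm. It is therefore shared by a whole group of variables, and the group has to choose one phase. We take $2k$ groups, and the domain forces different groups into different phases. This breaks the permutation symmetry and gives (1). Minimizing among symmetric functions gives (2).

The tools are classical: the transport proof of sharp Sobolev inequalities \cite{CNV,G}, the chain rule for the entropy, and the truncation method of \cite{BCLS}. Because $t$ is a function of all the variables, we combine the chain rule with a martingale estimate.

\medskip
Section \ref{prel} collects the auxiliary facts. The three-dimensional model is studied in Section \ref{model}, and Theorem \ref{main} is proved in Section \ref{high}. Section \ref{ext} treats operators of other homogeneities.

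\section{Preliminaries}\label{prel}

Let $\Gamma\subset\R^d$ be a bounded, open, centrally symmetric convex set. We write $h_\Gamma$ for its support function, $\nu$ for Lebesgue measure divided by $|\Gamma|$, and $\n$ for outer unit normals. Wulff's inequality \cite[Chapter 20]{M} states that, for bounded sets $E$ of finite perimeter,
\begin{equation}\label{wulff}
\frac1{|\Gamma|}\int_{\partial^* E}h_\Gamma(\n)\ge d\,\nu(E)^{1-1/d}.
\end{equation}
Let $\cP(\Gamma)$ be the set of Lipschitz functions $\rho\ge0$ with compact support in $\Gamma$ and $\int\rho\,d\nu=1$. The entropy $\Ent\rho=\int\rho\log\rho\,d\nu$ is convex in $\rho$, and Jensen's inequality gives
\begin{equation}\label{supp}
\Ent\rho\ge-\log\nu(\{\rho>0\})\ge0 .
\end{equation}
Any $\rho\in\cP(\Gamma)$ can be approximated, uniformly and in $W^{1,1}$, by smooth elements of $\cP(\Gamma)$. For given $\beta>1$ it can also be approximated by elements with $\rho^{1/\beta}$ Lipschitz: normalize $(\rho^{1/\beta}-\epsilon)_+^\beta$. The functionals of Section \ref{model} are continuous under these approximations.

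\begin{lemma}\label{transport}
For $\rho\in\cP(\Gamma)$ there is a map $\mathcal T$, with values in $\overline\Gamma$, which pushes $\rho\nu$ forward to $\nu$ and satisfies
$$
-\int\mathcal T\cdot D\rho\,d\nu\ge d\exp\Big(\frac{\Ent\rho}d\Big).
$$
\end{lemma}
\begin{proof}
We argue as in \cite{CNV}. Let $\mathcal T=D\Psi$ be the Brenier map, with $\Psi$ convex on $\R^d$ and $D\Psi\in\overline\Gamma$. Its Alexandrov Hessian satisfies $\det D^2\Psi=\rho$ a.e.\ on $\{\rho>0\}$, and the distributional Laplacian dominates the pointwise one, see \cite[Chapter 4]{V}. Hence the left hand side is at least $\int\rho\,\Delta\Psi\,d\nu\ge d\int\rho^{1+1/d}d\nu$. Jensen's inequality concludes.
\end{proof}

The next lemma is the truncation argument of \cite{BCLS}, arranged so that the loss in the constant is negligible when $q$ is close to $2$.

\begin{lemma}\label{trunc}
Let $U$ be a bounded open set, $\mu$ a multiple of Lebesgue measure, $H$ a norm and $q>2$. Assume that
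$$
\int H(Df)^2d\mu\ge L\,\mu(\{f\ne0\})^{-1+2/q}\int f^2d\mu
$$
for all Lipschitz $f\not\equiv0$ with compact support in $U$. Then, for $m\ge8$ and $u\in H^1_0(U)$,
$$
\int H(Du)^2d\mu\ge L\,m^{2-q}\Big(1-\frac2{\log m}\Big)\|u\|_{L^q(\mu)}^2 .
$$
\end{lemma}
\begin{proof}
We may take $u\ge0$ Lipschitz, compactly supported, with $\|u\|_{L^q(\mu)}=1$. The function $f=\min\{(u-l)_+,(m-1)l\}$ satisfies $\mu(\{f\neq0\})\le l^{-q}$. Therefore
$$
\int_{\{l<u<ml\}}H(Du)^2d\mu\ge L\,l^{q-2}\int_{\{l<u<ml\}}(u-l)^2d\mu .
$$
Integrating with respect to $dl/l$ on $(0,\infty)$ we get
$$
\log m\int H(Du)^2d\mu\ge L\int_{1/m}^1z^{q-2}(1-z)^2\frac{dz}z\ge L\,m^{2-q}(\log m-2).\qedhere
$$
\end{proof}

We shall use two more standard facts. First, any norm $\Psi$ is a locally uniform limit of regular norms having all its orthogonal symmetries. Indeed, average $\Psi(\xi+\epsilon M\xi)$ over matrices $M$ with a smooth, radial, compactly supported density, call the result $\Psi_\epsilon$, and take $(\Psi_\epsilon^2+\epsilon|\xi|^2)^{1/2}$. The unit ball of a regular norm has smooth boundary of positive curvature.

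Second, let $H$ be regular, $\Omega$ smooth and $p$ subcritical, and let a finite orthogonal group $G$ preserve $H$ and $\Omega$. The quotient $\|H(Du)\|_2/\|u\|_{p+1}$ has a nonnegative minimizer among $G$-invariant functions. Averaging test functions over $G$ shows that it is a critical point in all of $H^1_0(\Omega)$. It is of class $C^1(\overline\Omega)$ and positive in $\Omega$ by \cite{Lie,T}, so a multiple of it solves \eqref{LE}.

\section{A model problem with two phases}\label{model}

From now on
$$
\Gamma=\{x=(x^1,x')\in\R\times\R^2:\ |x^1|+|x'|<1\},\qquad h(\xi)=h_\Gamma(\xi)=\max\{|\xi^1|,|\xi'|\}.
$$
Put $r(x)=1-|x^1|$ and $g=r-\frac34$. The function $g$ is concave. Under $\nu$ the variable $r$ has density $3r^2$ on $(0,1)$, so $\int g\,d\nu=0$. We fix the numbers
$$
s=\tfrac14e^{-6},\qquad\theta=\tfrac52s,\qquad\kappa=4(1-s),\qquad R=\tfrac1{16}s .
$$
The essential point is that $2s<\theta<3s$. Let $e(x)=(\operatorname{sign}x^1,0)$ be the nearest tip of $\Gamma$ and set
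$$
Z(x)=e(x)+\big(s+(1-s)r(x)\big)\big(x-e(x)\big).
$$
This field is Lipschitz, since $Z(x)=x$ when $x^1=0$, and it maps $\overline\Gamma$ into itself. Moreover
\begin{equation}\label{Z}
\dv Z=3s+4(1-s)r=3+\kappa g,\qquad r(Z)=\zeta(r):=sr+(1-s)r^2\le r,\qquad Z\cdot\n=h(\n)\ \text{ on }\partial\Gamma .
\end{equation}
For a smooth open set $E\Subset\Gamma$ we define
$$
P(E)=\frac1{|\Gamma|}\int_{\partial E}h(\n),\qquad F(E)=P(E)-\int_E\dv Z\,d\nu .
$$
We also write $\psi(v)=v\log\frac1v$, so that $v(1-v)\le\psi(v)\le1-v$ on $[0,1]$.

\begin{lemma}\label{iso}
For every such $E$ one has $F(E)\ge3s\,\psi(\nu(E))$.
\end{lemma}
\begin{proof}
Let $v=\nu(E)$ and $w=\frac43\int_Er\,d\nu$, so that $F(E)=P(E)-3sv-3(1-s)w$. Comparing $E$ with the set $\{r<v^{1/3}\}$ gives $v^{4/3}\le w\le1$. We claim that
\begin{equation}\label{two}
P(E)\ge3v^{2/3}\qquad\text{and}\qquad P(E)\ge3w^{3/4}.
\end{equation}
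The first inequality is \eqref{wulff}. The second is of the type of the weighted inequalities in \cite{CRS}, and we obtain it by lifting. Let $\widehat E=\{(x,y)\in E\times\R:|y|<r(x)\}$, and define the convex set $\widehat\Gamma\subset\R^4$ in the same way. Then $|\widehat\Gamma|=\frac32|\Gamma|$ and $|\widehat E|=w|\widehat\Gamma|$. Each of the two faces $y=\pm r(x)$ contributes $|E|$ to the anisotropic perimeter of $\widehat E$. Hence \eqref{wulff} in $\R^4$ reads
$$
2\int_{\partial E}r\,h(\n)+2|E|\ge6|\Gamma|w^{3/4}.
$$
Since $|E|=\int_{\partial E}x^1\n^1\le\int_{\partial E}(1-r)h(\n)$, the claim follows.

Suppose that $v\le e^{-6}$. A convex combination of the inequalities \eqref{two} gives $F(E)\ge3s(v^{2/3}-v)$. This is at least $3s\psi(v)$, because $e^z-1\ge3z$ for $z=\frac13\log\frac1v\ge2$.

If instead $v>e^{-6}=4s$, then $w^{3/4}-w\ge\frac14w^{3/4}(1-w)\ge s(1-w)$. The second inequality in \eqref{two} yields
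$$
F(E)\ge3(w^{3/4}-w)-3s(1-w)+3s(1-v)\ge3s(1-v)\ge3s\psi(v).\qedhere
$$
\end{proof}

We now introduce the parameter $t\ge0$. Let $b=\zeta(R)$ and
$$
\phi(z)=(b-r(z))_+,\qquad h_t(\xi)=\max_{z\in\overline\Gamma}\big(z\cdot\xi-t\phi(z)\big).
$$
On $\overline\Gamma$ the function $\phi$ is convex and even, $0\le\phi\le b$, and $\phi=0$ on $\frac12\overline\Gamma$. Consequently $h_t(\xi)$ is even in $\xi$, convex and $1$-homogeneous in the pair $(\xi,t)$, and
\begin{equation}\label{ht}
h_0=h,\qquad h_t\ge\tfrac12h,\qquad|h_t-h_{t'}|\le b|t-t'| .
\end{equation}
For $\rho\in\cP(\Gamma)$ define
$$
K(t,\rho)=\int h_{t\rho}(D\rho)\,d\nu=\int_{\{\rho>0\}}h_t\Big(\frac{D\rho}\rho\Big)\rho\,d\nu,\qquad a(\rho)=\int g\rho\,d\nu,
$$
$$
I(t,\rho)=K(t,\rho)-3-\kappa a(\rho)-\theta\Ent\rho=\int\big(h_{t\rho}(D\rho)+Z\cdot D\rho\big)d\nu-\theta\Ent\rho .
$$
Finally let $c_1=\int\phi(Z)\,d\nu$. By \eqref{Z} we have $\int\phi\,d\nu\le c_1$. Choosing $z=-\mathcal T$ in the definition of $h_t$, with $\mathcal T$ from Lemma \ref{transport}, we get
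\begin{equation}\label{KW}
K(t,\rho)\ge3\exp\Big(\frac{\Ent\rho}3\Big)-c_1t .
\end{equation}

The next two lemmas show that $t\mapsto\inf_\rho I(t,\rho)$ vanishes at $t=0$, has slope $-c_1$ there, and falls below its tangent line.

\begin{lemma}\label{below}
There are $\rho_j\in\cP(\Gamma)$ with $\limsup I(0,\rho_j)\le0$ and $a(\rho_j)\to0$. Moreover there exist $t>0$ and $\rho\in\cP(\Gamma)$ such that $I(t,\rho)<-c_1t$.
\end{lemma}
\begin{proof}
Let $\ell=(R-r)_+$ and $f=e^{-t\ell}/\int e^{-t\ell}d\nu$. Take the cutoff functions $\chi_j=\min\{1,(j(1-|x^1|-|x'|)-1)_+\}$, and let $\rho_j$ be the normalization of $\chi_jf$. By subadditivity,
$$
h_{t\chi_jf}(D(\chi_jf))\le\chi_jh_{tf}(Df)+f\,h(D\chi_j).
$$
By \eqref{Z}, the integral of the last term converges to $|\Gamma|^{-1}\int_{\partial\Gamma}fh(\n)=\int\dv(fZ)\,d\nu$. It follows that
$$
\limsup_{j\to\infty}I(t,\rho_j)\le\int\big(h_{tf}(Df)+Z\cdot Df\big)d\nu-\theta\Ent f .
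$$
On $\{r>R\}$ the integrand vanishes. On $\{r<R\}$ we have $Df=tfDr$, $h_1(Dr)=1-b$ and $Z\cdot Dr=\zeta(r)-1$. So the integrand equals $-tf\phi(Z)$ a.e. For $t=0$ this proves the first assertion.

As $t\to0$, with variance and covariance taken with respect to $\nu$,
$$
-t\int f\phi(Z)\,d\nu-\theta\Ent f=-c_1t+t^2\Big(\operatorname{Cov}(\ell,\phi(Z))-\frac\theta2\operatorname{Var}\ell\Big)+O(t^3).
$$
Now $0\le\phi(Z)\le\zeta'(R)\ell\le\frac98s\ell$, and $\operatorname{Var}\ell\ge(1-R^3)\int\ell^2d\nu$ by the Cauchy--Schwarz inequality. Since $\frac\theta2(1-R^3)>\frac98s$, the coefficient of $t^2$ is negative.
\end{proof}

\begin{lemma}\label{above}
For all $t\ge0$ and $\rho\in\cP(\Gamma)$,
\begin{equation}\label{coerc}
I(t,\rho)\ge\tfrac s4\|\rho-1\|_{L^1(\nu)}-bt .
\end{equation}
There is a constant $C$ such that $I(t,\rho)\ge-c_1t-Ct^{3/2}$ for all $\rho$ and all sufficiently small $t$.
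\end{lemma}
\begin{proof}
We may assume that $\rho$ is smooth. Put $E_l=\{\rho>l\}$, $v(l)=\nu(E_l)$ and $\Theta=\|\rho-1\|_{L^1(\nu)}$. By Sard's theorem, the coarea formula and Lemma \ref{iso}, every Borel set $\mathcal L\subset(0,\infty)$ satisfies
\begin{equation}\label{coarea}
\int_{\{\rho\in\mathcal L\}}\big(h(D\rho)+Z\cdot D\rho\big)d\nu=\int_{\mathcal L}F(E_l)\,dl\ge3s\int_{\mathcal L}\psi(v(l))\,dl .
\end{equation}
The density $\rho$ is a mixture of the densities $\mathbf 1_{E_l}/v(l)$ with weights $v(l)\,dl$. Hence $\Ent\rho\le\int_0^\infty\psi(v)\,dl$. Also
$$
\Theta\le\iint|\rho(x)-\rho(y)|\,d\nu\,d\nu=2\int_0^\infty v(1-v)\,dl\le2\int_0^\infty\psi(v)\,dl .
$$
As $3s-\theta=s/2$, we obtain \eqref{coerc} for $t=0$. The general case follows from \eqref{ht}.

For the second assertion we may suppose that $t>0$ and $I(t,\rho)\le0$, so that $\Theta\le4bt/s$. Let $\eta=\sqrt t$ and $W=\{|\rho-1|>\eta\}$. On $W$ we use $h_{t\rho}\ge h-bt\rho$. Outside $W$ we use $h_{t\rho}(D\rho)\ge-Z\cdot D\rho-t\rho\phi(Z)$. Since $\int\rho\phi(Z)\,d\nu\le c_1+b\Theta$ and $\int_W\rho\,d\nu\le2\Theta/\eta$, inequality \eqref{coarea} gives
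\begin{equation}\label{levels}
I(t,\rho)+\theta\Ent\rho\ge3s\int_{\{|l-1|>\eta\}}\psi(v)\,dl-c_1t-\frac{3bt\Theta}\eta .
\end{equation}
Next we bound $\Ent\rho=\int(\rho\log\rho-\rho+1)\,d\nu$. Where $\rho\le1$, the integrand is at most $(1-\rho)^2\le\eta(1-\rho)+(1-\eta-\rho)_+$. Where $\rho\ge1$, it equals $\int_1^\rho\log l\,dl$. Thus
$$
\Ent\rho\le\eta\Theta+\int_0^{1-\eta}(1-v)\,dl+\int_{1+\eta}^\infty v\log l\,dl .
$$
In the last integral $v\log l\le\psi(v)$, because $v\le1/l$. In the first one $1-v\le\Theta/\eta\le\frac16$ if $t$ is small, and then $\theta(1-v)\le3sv(1-v)\le3s\psi(v)$. Inserting this in \eqref{levels} we find $I(t,\rho)\ge-c_1t-\theta\eta\Theta-3bt\Theta/\eta$, which is the required estimate.
\end{proof}

We can now define
$$
c=\sup\Big\{-\frac{I(t,\rho)}t:\ t>0,\ \rho\in\cP(\Gamma)\Big\},\qquad J(t,\rho)=I(t,\rho)+ct .
$$
By Lemma \ref{below} and \eqref{coerc} we have $c_1<c\le b$ and $J\ge0$.

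\begin{proposition}\label{phases}
There exist $A\in(0,\frac14]$ and $t_0,\delta>0$ such that:
\begin{itemize}
\item[i)] there are sequences $(t_j,\rho_j)$ along which $J\to0$ and $a(\rho_j)\to0$, and sequences along which $J\to0$ and $a(\rho_j)\to A$;
\item[ii)] for all $t\ge0$ and $\rho\in\cP(\Gamma)$,
$$
J(t,\rho)\ge\delta\Big[\frac A4+\Big(1-\frac{2t}{t_0}\Big)\Big(a(\rho)-\frac A2\Big)\Big].
$$
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{above} there is $t_0>0$ such that $J\ge\frac12(c-c_1)t$ for $t\le t_0$. By \eqref{KW} and $\theta<1$,
\begin{equation}\label{lin}
J(t,\rho)\ge(c-c_1)t-\kappa a(\rho).
\end{equation}
Let $\mathcal Z$ be the set of limit points of $(t_j,a(\rho_j))$ along all sequences with $J(t_j,\rho_j)\to0$. Since $-\frac34\le a\le\frac14$, inequality \eqref{lin} shows that these sequences are bounded and that $\mathcal Z$ is compact.

Let $(t,a)\in\mathcal Z$. If $t<t_0$, then $t=0$, and $a=0$ by \eqref{coerc}. This case occurs by Lemma \ref{below}. If $t\ge t_0$, then $\kappa a\ge(c-c_1)t_0>0$. This case occurs too. Indeed, the definition of $c$ gives a sequence with $J(t_j,\rho_j)/t_j\to0$. Eventually $t_j>t_0$, and $t_j$ is bounded by \eqref{lin}. Setting
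$$
A=\min\{a:\ (t,a)\in\mathcal Z,\ t\ge t_0\}>0,
$$
we obtain \emph{i)}.

The product $(1-2t/t_0)(a-A/2)$ is at most $-A/2$ on $\mathcal Z$. Hence there is $\epsilon>0$ such that the bracket in \emph{ii)} is nonpositive whenever $J\le\epsilon$. When $J>\epsilon$, the bracket is at most $C(1+t)\le C'J$, again by \eqref{lin}. We take $\delta=1/C'$.
\end{proof}

\section{Positive solutions of $\Delta_Hu+u^p=0$}\label{high}

Fix $k$. For large $N$ let $m=\lfloor N/(6k+1)\rfloor$ and $n=N-6km$, so that $m\le n\le m+6k\le2m$. A point of $\R^N$ consists of $2k$ groups $x_j=(x_{j,1},\dots,x_{j,m})\in(\R^3)^m$ and of a last variable $y\in\R^n$. Let
$$
Q=\Gamma^{2km}\times(-1,1)^n,\qquad S_j=\frac1m\sum_{i=1}^mg(x_{j,i}),\qquad S=\sum_{j=1}^{2k}S_j .
$$
The functions $S_j$ are concave. Integrals, entropies and Lebesgue norms are taken with respect to $\mu$, the Lebesgue measure divided by $|Q|$.

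On $(\R^3)^m$ consider the norm
\begin{equation}\label{Phi}
\Phi(\xi)=\max\Big\{\frac1m\sum_{i=1}^mz_i\cdot\xi_i:\ z_i\in\overline\Gamma,\ \frac1m\sum_{i=1}^m\phi(z_i)\le c\Big\}=\min_{t\ge0}\Big(\frac1m\sum_{i=1}^mh_t(\xi_i)+ct\Big).
\end{equation}
The second equality is Lagrange duality, which applies because $\phi(0)=0<c$. Let $t(\xi)$ be the smallest minimizer. It is a Borel function, and $c\,t(\xi)\le\Phi(\xi)$ since $h_t\ge0$.

Given parameters $B\ge1$ and $\tau,\omega\in(0,1)$, we define
$$
H_0(\xi_1,\dots,\xi_{2k},\xi_0)=\sum_{j=1}^{2k}\Phi(\xi_j)+\frac Bn|\xi_0|_{\ell^1},\qquad\Omega_0=\Big\{x\in Q:\ S>kA-\frac\omega\kappa\Big\},
$$
$$
\gamma=\frac\theta B,\qquad\frac12-\frac1q=\frac\gamma m,\qquad\Lambda=B+6k+\kappa kA .
$$
The set $\Omega_0$ is convex and contains the origin. Both $H_0$ and $\Omega_0$ are invariant under sign changes of the coordinates and under permutations of the $2k$ groups. Note that $H_0(DS_j)\le1/m$ a.e.

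The variable $y$ only adds the large constant $B$ to the quotient. This will allow us to linearize its dependence on the entropy. We first show that the quotient is larger than $\Lambda$ for functions supported in one of the regions
$$
U_0=\Big\{S>kA+\frac\tau4\Big\},\qquad U_j=\Big\{\Big|S_j-\frac A2\Big|<\tau\Big\}\quad(1\le j\le2k).
$$

\begin{proposition}\label{lower}
There are $\tau\in(0,1)$, $\omega\in(0,\kappa\tau/20]$ and $B_0$, depending only on $k$, with the following property. Let $B\ge B_0$ and let $N$ be large, depending on $k$ and $B$. If $f$ is Lipschitz with compact support in $\Omega_0$ and $\|f\|_2=1$, put
$$
\cN=2\|H_0(Df)\|_2,\qquad\cE=\frac1m\Ent f^2 .
$$
Then $\cN\ge\frac12e^{\gamma\cE}$. If the support of $f$ lies in one of $U_0,\dots,U_{2k}$, then $\cN\ge(\Lambda+3\omega)e^{\gamma\cE}$.
\end{proposition}
\begin{proof}
The constants in this proof depend only on $k$.

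\smallskip\noindent
\emph{Step 1: reduction to single variables.} Let $\E$ be expectation with respect to $f^2\mu$, and let $Y=2Df/f=(Y_1,\dots,Y_{2k},Y_0)$. Then $\cN^2=\E H_0(Y)^2$, and therefore
\begin{equation}\label{sum}
\cN\ge\sum_{j=1}^{2k}X_j+BX_0,\qquad X_j=\E\,\Phi(Y_j),\quad X_0=\frac1n\E|Y_0|_{\ell^1}.
\end{equation}
Order the variables $x_{j,i}$ lexicographically and put $y_1,\dots,y_n$ last. Let $\rho_{j,i}\in\cP(\Gamma)$ be the conditional density of $x_{j,i}$ given the preceding variables, and set $\cE_j=\frac1m\sum_i\E\Ent\rho_{j,i}\ge0$. Let $\cE_0\ge0$ be the analogous average over $y_1,\dots,y_n$. The chain rule for the entropy gives
$$
\cE=\sum_{j=1}^{2k}\cE_j+\frac nm\cE_0 .
$$

Fix $j\ge1$. For $0\le i\le m$ let $\cF_i$ be generated by $x_1,\dots,x_{j-1}$ and $x_{j,1},\dots,x_{j,i}$. Since $f^2Y=D(f^2)$, differentiation under the integral sign gives
$$
\E[Y_{j,i}\,|\,\cF_i]=\frac{D\rho_{j,i}}{\rho_{j,i}}(x_{j,i}).
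$$
Put $T=t(Y_j)$ and $T_i=\E[T\,|\,\cF_i]$. Martingale increments are orthogonal and $cT\le\Phi(Y_j)$, so
\begin{equation}\label{mart}
\frac1m\sum_{i=1}^m\E|T_i-T_{i-1}|\le\frac{(\E T^2)^{1/2}}{\sqrt m}\le\frac{\cN}{c\sqrt m}.
\end{equation}
By joint convexity, the conditional Jensen inequality and \eqref{ht},
$$
\E\,h_T(Y_{j,i})\ge\E\,h_{T_i}\big(\E[Y_{j,i}|\cF_i]\big)\ge\E\,K(T_{i-1},\rho_{j,i})-b\,\E|T_i-T_{i-1}| .
$$
Summing over $i$ and using \eqref{Phi} we obtain
\begin{equation}\label{Xj}
X_j\ge\frac1m\sum_{i=1}^m\E\big[K(T_{i-1},\rho_{j,i})+cT_{i-1}\big]-\frac{C\cN}{\sqrt m}.
\end{equation}
The same conditioning and Lemma \ref{transport} with $d=1$ give $X_0\ge e^{\cE_0}$.

\smallskip\noindent
\emph{Step 2: a priori bounds.} By \eqref{KW}, \eqref{Xj} and $c>c_1$ we have $X_j\ge3e^{\cE_j/3}-C\cN/\sqrt m$. One of $\cE_0,\dots,\cE_{2k}$ is at least $\cE/(2k+2)$. With $\alpha=1/(6k+6)$ it follows from \eqref{sum} that
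\begin{equation}\label{rough}
\Big(1+\frac C{\sqrt m}\Big)\cN\ge B-1+e^{\alpha\cE}.
\end{equation}
We require $B_0$ to be so large that $\gamma\le\alpha/2$. Then \eqref{rough} proves the first assertion.

For the second one, assume by contradiction that $\cN<(\Lambda+3\omega)e^{\gamma\cE}$. For large $m$ the left hand side of \eqref{rough} is then at most $(\Lambda+4)e^{\gamma\cE}$. Since $Be^{\gamma\cE}\le B+\theta\cE e^{\gamma\cE}$, we get
$$
e^{\alpha\cE}\le1+(\theta\cE+\Lambda-B+4)e^{\alpha\cE/2}.
$$
The number $\Lambda-B$ depends only on $k$, so $\cE\le C_1$. Expanding the exponential and using \eqref{sum} with $X_0\ge1$, we find
\begin{equation}\label{contra}
\cN-\theta\cE<\Lambda+3\omega+\frac{C_2}B,\qquad\sum_{j=1}^{2k}X_j\le C_3 .
\end{equation}
Here $C_1,C_2,C_3$ do not depend on $B$, $\tau$ or $\omega$. In particular $\cN/\sqrt m=o(1)$ as $N\to\infty$ with $B$ fixed, uniformly in $f$. We now choose
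$$
\tau=\frac A8\Big(1+\frac{2C_3}{ct_0}\Big)^{-1},\qquad\omega=\min\Big\{\frac{\kappa\tau}{20},\frac{\delta A}{40}\Big\},\qquad B_0\ge\frac{2C_2}\omega .
$$

\smallskip\noindent
\emph{Step 3: the gap.} We have $K+ct=3+\kappa a+\theta\Ent+J$ and $a(\rho_{j,i})=\E[g(x_{j,i})|\cF_{i-1}]$. Hence \eqref{Xj} reads
$$
X_j-\theta\cE_j\ge3+\kappa\E S_j+\bar J_j-o(1),\qquad\bar J_j:=\frac1m\sum_{i=1}^m\E J(T_{i-1},\rho_{j,i})\ge0 .
$$
Moreover $BX_0\ge B+B\cE_0\ge B+\theta\frac nm\cE_0$. Adding up,
\begin{equation}\label{gap}
\cN-\theta\cE\ge\Lambda+\kappa(\E S-kA)+\sum_{j=1}^{2k}\bar J_j-o(1).
\end{equation}
If $f$ is supported in $U_0$, the right hand side is at least $\Lambda+5\omega-o(1)$.

Suppose that $f$ is supported in $U_j$ with $j\ge1$, and apply Proposition \ref{phases}-\emph{ii)} to each term of $\bar J_j$. Since $T_{i-1}$ is $\cF_{i-1}$-measurable, we may replace $a(\rho_{j,i})$ by $g(x_{j,i})$. By \eqref{mart} we may then replace $T_{i-1}$ by $T_i$, with an average error $o(1)$. Finally $T_i$ may be replaced by $T$, because $g(x_{j,i})$ is $\cF_i$-measurable. As $\E T\le X_j/c\le C_3/c$, this gives
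$$
\bar J_j\ge\delta\Big[\frac A4+\E\Big(1-\frac{2T}{t_0}\Big)\Big(S_j-\frac A2\Big)\Big]-o(1)\ge\frac{\delta A}8-o(1)\ge5\omega-o(1).
$$
In $\Omega_0$ we have $\kappa(S-kA)>-\omega$. So the right hand side of \eqref{gap} is at least $\Lambda+4\omega-o(1)$. In both cases we contradict \eqref{contra} for large $N$.
\end{proof}

From now on $\tau$, $\omega$ and $B\ge B_0$ are fixed. The symbol $o(1)$ refers to $N\to\infty$, and constants may depend on $B$ but not on $N$.

\begin{proposition}\label{upper}
$\displaystyle\inf_{u\in H^1_0(\Omega_0)\setminus\{0\}}\frac{2\|H_0(Du)\|_2}{\|u\|_q}\le\Lambda+o(1)$.
\end{proposition}
\begin{proof}
Let $0<\epsilon<\omega/(4k\kappa)$. Proposition \ref{phases}-\emph{i)} provides two pairs $(t_+,\rho_+)$ and $(t_-,\rho_-)$ with
$$
J(t_\pm,\rho_\pm)\le\epsilon,\qquad|a(\rho_+)-A|\le\epsilon,\qquad|a(\rho_-)|\le\epsilon .
$$
Choose also $\rho_0\in\cP((-1,1))$ with $\int|\rho_0'|\,d\nu\le1+\epsilon/B$. We may assume that the three densities have Lipschitz square roots. Let $\rho$ be the product density with factors $\rho_+$ in the first $k$ groups, $\rho_-$ in the other $k$ groups and $\rho_0$ in the variables $y$.

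Set $u=\chi(S)\sqrt\rho$. Here $\chi:\R\to[0,1]$ is a fixed Lipschitz function which vanishes below $kA-\frac{3\omega}{4\kappa}$ and equals $1$ above $kA-\frac\omega{2\kappa}$. Then $u\in H^1_0(\Omega_0)$. Put $\cE_*=k\Ent\rho_++k\Ent\rho_-$.

We bound $\Phi$ by taking $t=t_+$ or $t=t_-$ in \eqref{Phi}, according to the group. The cutoff contributes $O(1/m)$. The law of large numbers in $L^2(\rho\mu)$ gives
$$
2\|H_0(Du)\|_2\le k\sum_\pm\big(K(t_\pm,\rho_\pm)+ct_\pm\big)+B+\epsilon+o(1)\le\Lambda+\theta\cE_*+C\epsilon+o(1).
$$
Under $\rho\mu$ we have $\chi(S)\to1$ and $\frac1m\log\rho\to\cE_*+\Ent\rho_0\ge\cE_*$ in probability. Since $\|u\|_q^q=\int\chi(S)^q\rho^{q\gamma/m}\rho\,d\mu$, it follows that $\|u\|_q\ge e^{\gamma\cE_*}-o(1)$. Finally $\Lambda+\theta\cE_*\le\Lambda e^{\gamma\cE_*}$, because $\Lambda\gamma\ge\theta$. As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

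We can now construct the solutions.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=q-1$. Then $p-1=2q\gamma/m$ and $N\le(6k+2)m$, so $1<p<1+\varepsilon/N$ if $B$ has been chosen large enough. By Section \ref{prel} there are a regular norm $H$ and a smooth convex domain $\Omega$ with positively curved boundary, having the symmetries of $H_0$ and $\Omega_0$ listed above, such that
$$
H_0\le H\le\Big(1+\frac1m\Big)H_0,\qquad\Big(1-\frac1m\Big)\Omega_0\subset\Omega\subset\Omega_0 .
$$
Put $\cR(u)=2\|H(Du)\|_2/\|u\|_q$. Since $m^{2-q}\to1$, Proposition \ref{lower}, inequality \eqref{supp} and Lemma \ref{trunc} imply, for large $N$,
\begin{equation}\label{Rlow}
\cR\ge\tfrac13\quad\text{on }H^1_0(\Omega),\qquad\cR\ge\Lambda+2\omega\quad\text{on }H^1_0(\Omega\cap U_j),\quad0\le j\le2k .
\end{equation}

Let $G$ be the group of permutations of $x_1,\dots,x_{2k}$. Let $u_1$ be a positive minimizer of $\cR$ in $H^1_0(\Omega)$, and $u_2$ a positive minimizer among $G$-invariant functions. Normalize both by $\|u\|_q=1$. Suitable multiples of them solve \eqref{LE}.

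A dilation by $1-\frac1m$ changes $\cR$ by a factor $1+o(1)$, so $\cR(u_1)\le\Lambda+o(1)$ by Proposition \ref{upper}. The invariant function $w=(\sum_{\sigma\in G}(u_1\circ\sigma)^2)^{1/2}$ satisfies
$$
H(Dw)^2\le\sum_{\sigma\in G}H(D(u_1\circ\sigma))^2,\qquad w^q\ge\sum_{\sigma\in G}(u_1\circ\sigma)^q .
$$
Hence $\cR(u_2)\le|G|^{\gamma/m}\cR(u_1)$. For large $N$ both $\cR(u_1)$ and $\cR(u_2)$ are thus at most $\Lambda+\omega$.

\smallskip\noindent
\emph{Step 1: both solutions have little mass in the intermediate region.} Let $u\in\{u_1,u_2\}$, $\lambda=\cR(u)$, and let $\pi$ be the probability measure $u^q\mu$. Then $-4\Delta_Hu=\lambda^2u^{q-1}$. Let $\chi$ be a fixed Lipschitz function of $S$, or of one of the $S_j$, with values in $[0,1]$. Then $H(D\chi)\le C/m$, and $D\chi=0$ a.e.\ outside $\Sigma=\{0<\chi<1\}$.

Test the equation with $\chi^2u$ and use the inequalities
$$
|DH(\xi)\cdot\xi'|\le H(\xi'),\qquad H(D(\chi u))\le\chi H(Du)+uH(D\chi),\qquad\|u\mathbf 1_\Sigma\|_2\le\pi(\Sigma)^{1/q}.
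$$
The last one holds because $\mu(\Omega)\le1$. We obtain
\begin{equation}\label{cut}
4\int H(D(\chi u))^2d\mu\le\lambda^2\int\chi^2\,d\pi+\frac Cm\,\pi(\Sigma)^{1/q}.
\end{equation}
Suppose that $\chi$ is supported in one of the $U_j$. By \eqref{Rlow} and H\"older's inequality, the left hand side is at least $(\Lambda+2\omega)^2\|\chi u\|_q^2\ge(\Lambda+2\omega)^2\int\chi^2d\pi$. Since $\lambda\le\Lambda+\omega$, we get $\int\chi^2d\pi\le C/m$. Writing $a_\pm=\frac12(A\pm\tau)$, we conclude that
\begin{equation}\label{V}
\pi(V)\le\frac Cm,\qquad V=\Big\{S\ge kA+\frac\tau2\Big\}\cup\bigcup_{j=1}^{2k}\{a_-\le S_j\le a_+\}.
\end{equation}
Recall that $\omega/\kappa\le\tau/20$. The definitions of $\Omega_0$ and $V$ then give two elementary facts:
\begin{equation}\label{mixed}
\max_jS_j\ge a_-\quad\text{in }\Omega,\qquad\quad\min_jS_j<a_-\quad\text{in }\Omega\setminus V .
\end{equation}

\smallskip\noindent
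\emph{Step 2: proof of (1).} Take $u=u_1$ and fix $j$. Let $\chi$ be the function of $S_j$ which equals $0$ below $a_-$, equals $1$ above $a_+$, and is affine in between. Then $\Sigma\subset V$. Put $M=\int\chi^qd\pi$. By minimality, the left hand side of \eqref{cut} is at least $\lambda^2M^{2/q}$. Also $\int\chi^2d\pi\le M+(q-2)\pi(V)$. Using $\lambda\ge\frac13$, $q-2=O(1/m)$ and \eqref{V}, we find
$$
\frac{2\gamma}m\,M\log\frac1M\le M^{2/q}-M=o\Big(\frac1m\Big).
$$
Hence $M$, and therefore $\pi(\{S_j>a_+\})$, is within $o(1)$ of $0$ or of $1$. This holds for each $j$. So for large $N$ there is a set $\mathcal I\subset\{1,\dots,2k\}$ such that
$$
\pi\big(\{x\in\Omega\setminus V:\ S_j(x)>a_+\text{ exactly for }j\in\mathcal I\}\big)>\tfrac12 .
$$
A given function admits at most one such set. By \eqref{mixed}, $\mathcal I$ is neither empty nor all of $\{1,\dots,2k\}$. The functions $u_1\circ\sigma$, $\sigma\in G$, therefore include at least $\binom{2k}{|\mathcal I|}\ge2k$ distinct minimizers.

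\smallskip\noindent
\emph{Step 3: proof of (2).} Let $E\subset\Omega$ be a nonempty, open, convex, $G$-invariant set, and let $\mu_E$ be the uniform probability on $E$. We claim that
\begin{equation}\label{convex}
\mu_E(V)\ge\epsilon_0:=\frac\tau{\tau+16k^2}.
\end{equation}
Put $\epsilon=\mu_E(V)$. Since $\epsilon_0<1/(4k)$, we may assume that $\epsilon\le1/(4k)$. The set $\{(x,a):x\in E,\ S_1(x)\ge a\}$ is convex. By Pr\'ekopa's theorem on marginals of log-concave functions \cite{P}, the function $\varphi(a)=\mu_E(\{S_1\ge a\})$ is log-concave.

We have $\varphi(-1)=1$. Invariance and \eqref{mixed} give $\varphi(a_-)\ge1/(2k)$, and $\varphi(a_+)\ge\varphi(a_-)-\epsilon\ge1/(4k)$. By concavity of $\log\varphi$,
$$
1-\varphi(a_-)\le-\log\varphi(a_-)\le\frac{1+a_-}\tau\log\frac{\varphi(a_-)}{\varphi(a_+)}\le\frac{8k\epsilon}\tau .
$$
The second part of \eqref{mixed} now yields $1-\epsilon\le2k(1-\varphi(a_-))\le16k^2\epsilon/\tau$, which is \eqref{convex}.

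The measure $\pi=u_2^q\mu$ is a mixture of the uniform probabilities on the superlevel sets of $u_2$, and these sets are $G$-invariant. If all of them were convex, \eqref{convex} would give $\pi(V)\ge\epsilon_0$. For large $N$ this contradicts \eqref{V}. Hence $u_2$ is not quasiconcave.
\end{proof}

\section{Other homogeneities}\label{ext}

The model of Section \ref{model} does not involve the quadratic growth of the energy. For this reason the construction also applies to
\begin{equation}\label{beta}
\left\{
\begin{array}{rl}
u>0,\quad\dv\big(H(Du)^{\beta-1}DH(Du)\big)+u^p=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$},
\end{array}\right.
\end{equation}
whose least energy solutions minimize $\|H(Du)\|_\beta/\|u\|_{p+1}$ in $W^{1,\beta}_0(\Omega)\setminus\{0\}$.

\begin{theorem}
Let $1<\beta<\infty$. The conclusions of Theorem \ref{main} hold for \eqref{beta}, with an exponent $p\in(\beta-1,\beta-1+\frac\varepsilon N)$.
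\end{theorem}
\begin{proof}
Define $q=p+1$ by $\frac1\beta-\frac1q=\frac\gamma m$, and let $\cR(u)=\beta\|H(Du)\|_\beta/\|u\|_q$. The exponent is subcritical and lies in the stated range when $B$ is large. Existence, regularity and positivity of minimizers follow as in Section \ref{prel}. We list the changes in the remaining steps.

\smallskip\noindent
\emph{Lemma \ref{trunc}.} The same truncation applies with the power $\beta$ in place of $2$. Since $(1-z)^\beta\ge1-\beta z$, the factor lost is $m^{\beta-q}(1-\beta/\log m)=1-o(1)$.

\smallskip\noindent
\emph{Proposition \ref{lower}.} Take $\|f\|_\beta=1$, the probability $|f|^\beta\mu$, and
$$
Y=\frac{\beta Df}f,\qquad\cN=\big(\E H_0(Y)^\beta\big)^{1/\beta},\qquad\cE=\frac1m\Ent|f|^\beta .
$$
Second moments were used only in \eqref{mart}. Let $\|T\|=(\E T^\beta)^{1/\beta}\le\cN/c$ and $L=m^{1/4}\|T\|$. Splitting $T=\min\{T,L\}+(T-L)_+$ we get
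$$
\frac1m\sum_{i=1}^m\E|T_i-T_{i-1}|\le\frac L{\sqrt m}+2\,\E(T-L)_+\le\big(m^{-1/4}+2m^{-(\beta-1)/4}\big)\frac{\cN}c .
$$
The factor in parentheses tends to zero, and it replaces $m^{-1/2}$ in the rest of that proof.

\smallskip\noindent
\emph{Proposition \ref{upper}.} Choose the three densities with Lipschitz $\beta$-th roots, put $u=\chi(S)\rho^{1/\beta}$, and use the law of large numbers in $L^\beta$. The formula for $\|u\|_q^q$ is unchanged.

\smallskip\noindent
\emph{Proof of Theorem \ref{main}.} The invariant competitor is $w=(\sum_\sigma(u_1\circ\sigma)^\beta)^{1/\beta}$, and H\"older's inequality again gives $\cR(w)\le|G|^{\gamma/m}\cR(u_1)$. Test the equation with $\chi^\beta u$, and use $(x+y)^\beta\le x^\beta+\beta y(x+y)^{\beta-1}$ for $x,y\ge0$. Then \eqref{cut} becomes
$$
\beta^\beta\int H(D(\chi u))^\beta d\mu\le\lambda^\beta\int\chi^\beta d\pi+\frac Cm\,\pi(\Sigma)^{1/q}.
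$$
Since $\int\chi^\beta d\pi\le\|\chi u\|_q^\beta$, we recover \eqref{V}. In Step 2 we use $\chi^\beta-\chi^q\le q-\beta$ and $M^{\beta/q}-M\ge\frac{\beta\gamma}mM\log\frac1M$. Step 3 needs no change.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995) 1033--1074.
\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.
\bibitem{BFK} M. Belloni, V. Ferone, B. Kawohl, \emph{Isoperimetric inequalities, Wulff shape and related questions for strongly nonlinear elliptic operators}, Z. Angew. Math. Phys. 54 (2003) 771--783.
\bibitem{BF} L. Brasco, G. Franzina, \emph{An overview on constrained critical points of Dirichlet integrals}, Rend. Semin. Mat. Univ. Politec. Torino 78 (2020) 7--50.
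\bibitem{BL} L. Brasco, E. Lindgren, \emph{Uniqueness of extremals for some sharp Poincar\'e--Sobolev constants}, Trans. Amer. Math. Soc. 376 (2023) 3541--3584.
\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. 18 (2016) 2971--2998.
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.
\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. 182 (2004) 307--332.
\bibitem{DGP} L. Damascelli, M. Grossi, F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999) 631--652.
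\bibitem{D} E.N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988) 120--156.
\bibitem{FM} A. Figalli, F. Maggi, \emph{On the shape of liquid drops and crystals in the small mass regime}, Arch. Ration. Mech. Anal. 201 (2011) 143--207.
\bibitem{GMS} M. Gallo, S. Mosconi, M. Squassina, \emph{Power law convergence and concavity for the logarithmic Schr\"odinger equation}, Math. Ann. (2026).
\bibitem{G} I. Gentil, \emph{The general optimal $L^p$-Euclidean logarithmic Sobolev inequality by Hamilton--Jacobi equations}, J. Funct. Anal. 202 (2003) 591--599.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979) 209--243.
\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016) 499--527.
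\bibitem{HK} R. He, W. Ke, \emph{Uniqueness of positive solutions for Finsler $p$-Laplacian equations with polynomial non-linearity}, arXiv:2411.15227.
\bibitem{JSY} W. Ji, W. Shuai, P. Yang, \emph{Classification of positive solutions for the logarithmic Schr\"odinger equation in convex domains}, arXiv:2612.42130.
\bibitem{K} B. Kawohl, \emph{Rearrangements and Convexity of Level Sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.
\bibitem{LV} K.-A. Lee, J.L. V\'azquez, \emph{Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. 219 (2008) 2006--2028.
\bibitem{Lie} G.M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988) 1203--1219.
\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994) 13--19.
\bibitem{Li} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981) 267--272.
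\bibitem{M} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{MRS} S. Mosconi, G. Riey, M. Squassina, \emph{Concave solutions to Finsler $p$-Laplace type equations}, arXiv:2308.05069.
\bibitem{P} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973) 335--343.
\bibitem{T} N.S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967) 721--747.
\bibitem{V} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.
\bibitem{Z} Y.R.-Y. Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, arXiv:2607.06031.
\end{thebibliography}
\end{document}
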